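# Persuasion Duality without Continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dworczak and Kolotilin (2024) prove strong duality for Bayesian persuasion when the objective is Lipschitz. This paper dispenses with continuity. For every measurable objective that is bounded below, a relaxed dual problem has a solution. Its value is the lower limit of the value of persuasion over equivalent priors that are close in total variation. The relaxation is unnecessary exactly when that limit always equals the value itself. This is the case in moment persuasion, in games with finitely many actions, and in games where the Receiver maximizes a concave payoff over a finite-dimensional action.

In moment persuasion with a prior density bounded above and away from zero, an optimal price inherits any modulus of continuity from the objective. The resulting bound is sharp for uniform priors.

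## 1 Introduction

Kamenica and Gentzkow (2011) reduce persuasion to the choice of a distribution of posterior beliefs that averages to the prior. With many states, this choice is often studied through its dual, which assigns a price to each state (Kolotilin, 2018; Dworczak and Martini, 2019; Dizdar and Kováč, 2020). Dworczak and Kolotilin (2024), henceforth DK, prove that optimal prices exist if the state space is compact and the objective is Lipschitz. That hypothesis excludes familiar problems, because the Sender's payoff typically jumps where the Receiver switches actions.

This paper gives a duality theorem with no continuity assumption (Section 3). Prices may be unbounded, and the dual constraint is imposed only on beliefs that integrate some finite weight function. This dual always has a solution, and Theorem 1 identifies its value. Theorem 2 gives a necessary and sufficient condition for the constraint to hold automatically at *all* beliefs. Theorem 3 verifies the condition for objectives whose discontinuities come locally from finitely many moments. Some condition is needed: at every prior without finite support, optimal prices fail to exist for some upper semicontinuous objective. Theorem 4 characterizes existence when the constraint is required only almost surely under every signal.

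In moment persuasion (Section 4), an optimal convex price therefore exists for every Borel objective that is bounded below. For a uniform prior in dimension $N$, an objective with modulus of continuity $\varphi(t)$ has an optimal price with modulus $(N+1)\varphi(t/(N+1))$, and this cannot be improved. Linear $\varphi$ gives DK's Lipschitz bound.

The closest work beyond DK is Beiglböck, Pammer, Riess, and Schrott (2025) on weak optimal transport. Specialized to persuasion with a bounded upper semicontinuous objective $V$, their theorem gives a measurable optimal price provided that
$$V(\mu)\le \liminf_k V\big(\mu(\cdot\mid Y_k)\big)\quad\text{for all beliefs }\mu\text{ and all Borel sets }Y_k\uparrow\Omega. \tag{C}$$
Attainment by measurable prices for continuous objectives is thus already known. But (C) fails for the simplest threshold objective on $[0,1]$, namely $V(\mu)=\mathbf 1\{\mathbb E_\mu[\omega]\ge 1/2\}$: take $\mu$ uniform and $Y_k=[0,1-1/k]\cup\{1\}$. The results below require neither (C) nor upper semicontinuity. Sources of the techniques are credited next to the results that use them.

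## 2 Model

The state space $\Omega$ is a Borel subset of a complete separable metric space. The set $\Delta(\Omega)$ of probability measures carries the $\sigma$-algebra generated by the maps $\mu\mapsto\mu(B)$. Write $\langle f,\mu\rangle=\int f\,d\mu$, with $0\cdot\infty=0$. The total variation distance is $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$, and $\mu\sim\nu$ means that $\mu$ and $\nu$ have the same null sets.

An *objective* is a function $V:\Delta(\Omega)\to[0,\infty)$ such that every set $\{V>c\}$ is analytic. Such functions are universally measurable and include all nonnegative Borel functions. Nonnegativity is a normalization for any objective that is bounded below.

Given a prior $\mu_0$, let $\mathcal T(\mu_0)$ be the set of probability measures $\tau$ on $\Delta(\Omega)$ with $\int\mu\,d\tau(\mu)=\mu_0$. The value of persuasion is
$$\widehat V(\mu_0)=\sup_{\tau\in\mathcal T(\mu_0)}\int V\,d\tau. \tag{P}$$
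Its lower limit over nearby equivalent priors is the *robust value*
$$\underline V(\mu_0)=\sup_{\delta>0}\ \inf\big\{\widehat V(\mu):\mu\sim\mu_0,\ \|\mu-\mu_0\|<\delta\big\}\le\widehat V(\mu_0).$$

A *price* is a Borel function $p:\Omega\to[0,\infty]$. It is *feasible* if
$$V(\mu)\le\langle p,\mu\rangle \tag{F}$$
for all $\mu\in\Delta(\Omega)$. The dual problem is to minimize the cost $\langle p,\mu_0\rangle$ over feasible prices. DK restrict this problem to Lipschitz prices.

A *weight* is a Borel function $g:\Omega\to[0,\infty)$. A price is *weakly feasible* if, for some weight $g$, (F) holds whenever $\langle g,\mu\rangle<\infty$. Since $g$ is finite, this covers all finitely supported beliefs and all truncations $\mu(\cdot\mid g\le k)$ of an arbitrary belief.

In DK's production analogy, a belief is a process that consumes states and earns $V(\mu)$. Feasible prices leave no process profitable. Weakly feasible prices can leave a profit only on processes with infinite expected weight.

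## 3 Duality

Two properties organize the discussion.

- **Weak duality** is the inequality $\widehat V(\mu_0)\le\langle p,\mu_0\rangle$ for feasible $p$. It follows by integrating (F).
- **Dual attainment** holds at $\mu_0$ if some feasible price has cost $\widehat V(\mu_0)$. Such a price is called *optimal*.

Dual attainment thus includes the absence of a duality gap. If $p$ is optimal and the value is finite, then $\tau\in\mathcal T(\mu_0)$ solves (P) exactly when (F) binds $\tau$-almost surely. Under DK's standing assumptions ($\Omega$ compact, $V$ bounded and upper semicontinuous), (P) has a solution, so dual attainment amounts to strong duality.

**Theorem 1 (Unconditional duality).** *For every objective and every prior,*
$$\min\big\{\langle p,\mu_0\rangle: p\text{ is weakly feasible}\big\}=\underline V(\mu_0),$$
*and the minimum is attained.*

*Proof.* See Appendix A.1. ∎

The proof passes from semicontinuous to measurable objectives by capacitability, as Kellerer (1984) did for optimal transport. That method needs the dual value to be continuous along increasing sequences of objectives, which fails for feasible prices. For indicator objectives the dual value is the $1$-modulus of a family of measures, and the failure is documented by Honzlová Exnerová, Kalenda, Malý, and Martio (2021).

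Weak feasibility restores this continuity. Its exceptional sets resemble those of Fuglede (1957), except that the weight need not be integrable. Identifying a dual value with a perturbed primal value is an idea used for transport by Beiglböck, Léonard, and Schachermayer (2012).

The next result says when the relaxation makes no difference. For a Borel function $q:\Omega\to[0,\infty)$, define the objective
$$V_q(\mu)=\max\{V(\mu)-\langle q,\mu\rangle,\,0\}.$$
It describes a Sender who pays a state-dependent fee $q$ and may withdraw after the signal is realized. Note that $V_0=V$.

**Theorem 2 (Dual attainment).** *The following conditions are equivalent.*

1. *Every weakly feasible price is feasible.*
2. *$\widehat V(\mu_0)=\underline V(\mu_0)$ at every prior.*
3. *For every fee $q$, dual attainment holds for $V_q$ at every prior.*

*Proof.* See Appendix A.2. ∎

Condition 1 involves neither the prior nor the value of persuasion. It is implied by (C): take $Y_k=\{g\le k\}$. The threshold objective violates (C) because truncating a belief moves its mean. The mean can, however, be restored by a small reweighting of the remaining states. This suggests the following definition.

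Call $V$ *moment-regular* if, for every belief $\mu$ and every $\varepsilon>0$, there are $\delta>0$ and a $\mu$-integrable Borel map $m:\Omega\to\mathbb R^d$ such that
$$V(\nu)\ge V(\mu)-\varepsilon\quad\text{for all beliefs }\nu\le(1+\delta)\mu\text{ with }\langle m,\nu\rangle=\langle m,\mu\rangle.$$
The moments $m$ and their number $d$ may depend arbitrarily on $\mu$ and $\varepsilon$. Concatenating moments shows that the class is closed under sums, maxima, and minima of finitely many objectives.

**Theorem 3 (Moment regularity).** *A moment-regular objective satisfies the conditions of Theorem 2.*

*Proof.* See Appendix A.3. ∎

**Corollary 1.** *Dual attainment holds at every prior in each of the following cases. In the last two, all payoffs are bounded, nonnegative, and Borel in the actions and the state.*

1. *$V$ is lower semicontinuous in total variation.*
2. *$V(\mu)=v(\langle m,\mu\rangle)$, where $m:\Omega\to\mathbb R^N$ is bounded and Borel and $v\ge0$ is Borel.*
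3. *Finitely many Receivers each have finitely many actions, and $V(\mu)$ is the supremum of the Sender's payoff over Bayes correlated equilibria (Bergemann and Morris, 2016) at the common belief $\mu$.*
4. *One Receiver chooses from a compact convex set $A\subset\mathbb R^d$, his payoff $u(a,\omega)$ is continuous and concave in $a$, and $V(\mu)$ is the supremum of the Sender's expected payoff over his best responses.*

*Proof.* See Appendix A.4. ∎

Kolotilin, Corrao, and Wolitzky (2022) obtain continuous prices for one-dimensional actions under smoothness assumptions. Case 4 gives measurable prices in any finite dimension, with no continuity of the Sender's payoff.

Case 1 contains DK's strong duality theorem, including the regularity of the price. Let $(\Omega,\rho)$ be compact, let $V$ be $L$-Lipschitz in the Kantorovich–Rubinstein metric, and let $p$ be optimal. For probability weights $\alpha_i$ and any states $\omega_i,\omega_i'$,
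$$V\Big(\sum_i\alpha_i\delta_{\omega_i}\Big)\le\sum_i\alpha_i\big[p(\omega_i')+L\rho(\omega_i,\omega_i')\big].$$
Hence the $L$-Lipschitz function $\inf_{\omega'}\{p(\omega')+L\rho(\cdot,\omega')\}\le p$ satisfies (F) at finitely supported beliefs. By continuity it is feasible, and so it is optimal.

Three natural strengthenings of these results are false.

**Proposition 1.**

1. *Dual attainment holds at $\mu_0$ for all bounded objectives if and only if $\mu_0$ has finite support. Otherwise it fails for the indicator of a single belief.*
2. *On a compact state space, there are a bounded upper semicontinuous objective $G$ and a continuous objective $H$ with $\widehat G=G$ and $\widehat{G+H}=G+H$, such that dual attainment holds at every prior for $G+H$ but fails at some prior for $G$.*
3. *At some prior with full support, $H$ has no bounded optimal price.*

*Proof.* See Appendix A.5. ∎

By part 1, DK's standing assumptions alone do not give strong duality. By part 3, unbounded prices cannot be avoided. By part 2, the fees cannot be dropped from Theorem 2, since $G$ and $G+H$ both violate its condition 2. Indeed, two value functions with the same discontinuities can differ in whether optimal prices exist.

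There is nonetheless an exact criterion without fees if prices are needed only to verify optimality. Call a price a *certificate at $\mu_0$* if its cost is $\widehat V(\mu_0)$ and (F) holds $\tau$-almost surely for every $\tau\in\mathcal T(\mu_0)$. This is the analogue of the quasi-sure dual of Beiglböck, Nutz, and Touzi (2017). Every optimal price is a certificate.

**Theorem 4 (Certificates).** *Let $V$ be bounded. A certificate exists at every prior if and only if*
$$\widehat V(\mu)\le\liminf_n\widehat V(\mu_n)\quad\text{whenever }\|\mu_n-\mu\|\to0\text{ and }\tfrac12\mu\le\mu_n\le2\mu. \tag{L}$$

*Proof.* See Appendix A.6. ∎

For dual attainment at every prior, lower semicontinuity of $\widehat V$ along equivalent priors is therefore sufficient, and the same property along priors with likelihood ratios in $[1/2,2]$ is necessary. Theorem 4 is modeled on the equivalence between dual attainment and the Lebesgue property of risk measures (Jouini, Schachermayer, and Touzi, 2006).

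## 4 Moment persuasion

### 4.1 Formulation

Let $\Omega=X$ be a convex Borel subset of $\mathbb R^N$, and let $v:X\to[0,\infty)$ be Borel. Set $V(\mu)=v(\mathbb E_\mu[\omega])$ if $\mu$ has a finite first moment, and $V(\mu)=0$ otherwise. The prior has a finite first moment, and its support need not be convex or bounded. The dual problem for moments is to
$$\text{minimize }\langle p,\mu_0\rangle\text{ over convex, universally measurable }p:X\to[0,\infty]\text{ with }p\ge v. \tag{D$_M$}$$

### 4.2 Prices for moments

**Theorem 5.** *Problem (D$_M$) has a solution, and its value is $\widehat V(\mu_0)$.*

*Suppose in addition that $X$ is compact, has nonempty interior, and is the convex hull of the support of $\mu_0$. If $v$ is bounded on $X$ and Lipschitz on a neighborhood of $\partial X$ in $X$, then (D$_M$) has a Lipschitz solution.*

*Proof.* See Appendix A.7. ∎

DK's Theorem 5 assumes that $X$ is compact and that $v$ is Lipschitz throughout. The second part above restricts $v$ only near the boundary, as Dizdar and Kováč (2020) do in one dimension. The first part shows that verification by a convex majorant, used as a sufficient condition by Wang (2026), is always possible once infinite prices are allowed.

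### 4.3 Regularity of prices

When the prior has a density bounded above and away from zero, infinite prices are not needed for bounded objectives. Moreover, the Lipschitz bound extends to every modulus of continuity.

**Theorem 6 (Modulus preservation).** *Let $X$ be bounded, open, and convex. Suppose that $\mu_0$ has a density on $X$ with values in $[b,\kappa b]$ for some $b>0$, and put $K=\kappa(N+1)$. Let $\varphi:(0,\infty)\to[0,\infty)$ be concave and nondecreasing, and suppose that*
$$|v(x)-v(y)|\le\varphi(|x-y|)\quad\text{for all }x\ne y.$$
*Then (D$_M$) has a finite solution $p$ with*
$$|p(x)-p(y)|\le K\,\varphi\big(|x-y|/K\big)\quad\text{for all }x\ne y.$$
*For the class of uniform priors ($\kappa=1$), this bound cannot be lowered for any $N$, any $\varphi$, or any value of $|x-y|$.*

*Proof.* See Appendix A.8. ∎

The theorem has the following special cases.

- An $L$-Lipschitz objective has an $L$-Lipschitz price.
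- An $\alpha$-Hölder objective with constant $L$ has an $\alpha$-Hölder price with constant $K^{1-\alpha}L$.
- An objective that is continuous on the closure of $X$ has a price that is continuous there.
- For any bounded Borel objective, some optimal price has oscillation at most $K$ times that of $v$. Here $\varphi$ is constant.

The proof compares the price with its largest Lipschitz minorant. On a region where the price is affine, their difference is concave and nonnegative. Optimality bounds the average of this difference, and concavity converts that into a bound on its maximum.

## 5 Concluding remarks

**Multiple Receivers.** DK ask for conditions for strong duality under private communication. Case 3 of Corollary 1 supplies prices for states in finite-action games on general state spaces. It does not assert the existence of multipliers on the obedience constraints.

**Objectives unbounded below.** The lower bound on $V$ excludes some information costs, such as relative entropy on a continuum of states. Beiglböck et al. (2025) cover such costs under (C), as well as a second marginal. Those parts of their theorem are not contained in the present results.

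## A Appendix: Proofs

### A.1 Proof of Theorem 1

The proof uses two published results.

- **No duality gap** (DK, Theorem 2). If $\Omega$ is compact metric and $W$ is bounded and upper semicontinuous, then $\widehat W(\mu_0)$ is the infimum of $\langle p,\mu_0\rangle$ over Lipschitz $p$ with $W\le\langle p,\cdot\rangle$.
- **Convex combinations** (Delbaen and Schachermayer, 1994, Lemma A1.1). For nonnegative, almost surely finite random variables $p_n$, there are $r_n\in\operatorname{conv}\{p_j:j\ge n\}$ that converge almost surely in $[0,\infty]$.

Say that a price $p$ *covers* $A\subset\Delta(\Omega)\times[0,\infty)$ if, for some weight $g$, we have $t\le\langle p,\mu\rangle$ for all $(\mu,t)\in A$ with $\langle g,\mu\rangle<\infty$. A price is weakly feasible exactly when it covers
$$A_V=\{(\mu,t):0\le t\le V(\mu)\}.$$

**Lemma 1.** *Let $A_1\subset A_2\subset\cdots$, and let $p_n$ cover $A_n$. Let $f_n$ be Borel functions with $0<f_n\uparrow1$ $\mu_0$-almost surely. If $\limsup_n\langle p_nf_n,\mu_0\rangle\le c<\infty$, then $\bigcup_nA_n$ is covered by a price $p$ with $\langle p,\mu_0\rangle\le c$.*

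*Proof.* After discarding finitely many terms, each $p_n$ is finite $\mu_0$-almost surely. Choose $r_n\in\operatorname{conv}\{p_j:j\ge n\}$ converging almost surely, and put $r=\limsup_nr_n$ everywhere. For $k\le n$,
$$\langle r_nf_k,\mu_0\rangle\le\sup_{j\ge n}\langle p_jf_j,\mu_0\rangle.$$
Fatou's lemma in $n$ and monotone convergence in $k$ give $\langle r,\mu_0\rangle\le c$. In particular, $\sup_nr_n$ is finite almost surely.

Let $g_n$ be the weight associated with $p_n$. Choose $a_n>0$ with $\mu_0(a_ng_n>2^{-n})\le2^{-n}$. By the Borel–Cantelli lemma,
$$S=\sup_nr_n+\sum_na_ng_n$$
is finite almost surely. Let $Z=\{S=\infty\}$. Set $(p,g)=(r,S)$ off $Z$ and $(p,g)=(\infty,0)$ on $Z$. Then $g$ is a weight and $\langle p,\mu_0\rangle\le c$.

Take $(\mu,t)\in A_k$ with $\langle g,\mu\rangle<\infty$. If $\mu(Z)>0$, then $\langle p,\mu\rangle=\infty\ge t$. Otherwise $S$ is $\mu$-integrable, and so is every $g_j$. Hence $t\le\langle r_n,\mu\rangle$ for $n\ge k$. Since $r_n\le S$, the reverse Fatou lemma gives $t\le\langle r,\mu\rangle=\langle p,\mu\rangle$. ∎

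**Lemma 2.** *The infimum of $\langle p,\mu_0\rangle$ over weakly feasible prices is at most $\widehat V(\mu_0)$.*

*Proof.* The statement involves only the Borel structure. By the Borel isomorphism theorem (Kechris, 1995, Theorem 15.6), we may assume that $\Omega$ is compact metric. Give $\Delta(\Omega)$ the weak topology.

Let $\gamma(A)$ be the infimum of $\langle p,\mu_0\rangle$ over prices covering $A$. This set function is monotone. By Lemma 1 with $f_n=1$, it satisfies $\gamma(\bigcup_nA_n)=\sup_n\gamma(A_n)$ for increasing sequences. The following construction is the usual capacitability argument (Sion, 1963).

The set $A_V$ is analytic, being the intersection over rational $s$ of the sets $\{(\mu,t):t\le s\text{ or }V(\mu)>s\}$. Thus $A_V=e(\mathbb N^{\mathbb N})$ for a continuous map $e$. Fix $c<\gamma(A_V)$. Continuity along increasing unions lets us choose integers $k_1,k_2,\dots$ successively so that
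$$\gamma(e(B_n))>c,\qquad\text{where }B_n=\{z\in\mathbb N^{\mathbb N}:z_i\le k_i\text{ for all }i\le n\}.$$
The set $C=e(\bigcap_nB_n)$ is a compact subset of $A_V$.

Every open $U\supset C$ contains some $e(B_n)$. Otherwise pick $z^n\in B_n$ with $e(z^n)\notin U$. A diagonal subsequence converges to a point $z\in\bigcap_nB_n$, and then $e(z)\in C\setminus U$, a contradiction. Hence $\gamma(U)>c$.

Define $W(\mu)=\max(\{0\}\cup\{t:(\mu,t)\in C\})$. This function is bounded and upper semicontinuous, and $0\le W\le V$. By DK's theorem, for each $\varepsilon>0$ there is a continuous $p$ with $W\le\langle p,\cdot\rangle$ and $\langle p,\mu_0\rangle\le\widehat V(\mu_0)+\varepsilon$. Evaluating at Dirac measures shows that $p\ge0$.

The open set $U=\{(\mu,t):t<\langle p,\mu\rangle+\varepsilon\}$ contains $C$ and is covered by $p+\varepsilon$. Therefore $c<\widehat V(\mu_0)+2\varepsilon$. Let $\varepsilon\downarrow0$ and $c\uparrow\gamma(A_V)$. ∎

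*Completion of the proof.* Let $p$ be weakly feasible with weight $g$. Put
$$f_k=\min\{1,k/(1+g)\},\qquad z_k=\langle f_k,\mu_0\rangle,\qquad\mu_k=f_k\mu_0/z_k.$$
Then $z_k\to1$, $\mu_k\sim\mu_0$, $\|\mu_k-\mu_0\|\to0$, and $\langle g,\mu_k\rangle<\infty$. Under any $\tau\in\mathcal T(\mu_k)$, almost every posterior integrates $g$ and so satisfies (F). Hence
$$\widehat V(\mu_k)\le\langle p,\mu_k\rangle\le\langle p,\mu_0\rangle/z_k,$$
which gives $\underline V(\mu_0)\le\langle p,\mu_0\rangle$.

It remains to attain this bound. If $\underline V(\mu_0)=\infty$, take $p\equiv\infty$. Otherwise choose priors $\mu_n=h_n\mu_0\sim\mu_0$ with $\|\mu_n-\mu_0\|\to0$ and $\widehat V(\mu_n)\to\underline V(\mu_0)$. Along a subsequence, $h_n\to1$ almost surely. Then $f_n=\min\{1,\inf_{j\ge n}h_j\}$ satisfies $0<f_n\uparrow1$ almost surely. Lemma 2 gives weakly feasible prices $p_n$ with
$$\langle p_nf_n,\mu_0\rangle\le\langle p_n,\mu_n\rangle\le\widehat V(\mu_n)+1/n.$$
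Lemma 1 with $A_n=A_V$ yields a weakly feasible price of cost at most $\underline V(\mu_0)$. ∎

### A.2 Proof of Theorem 2

*1 implies 2.* The minimizer in Theorem 1 is feasible, so weak duality gives $\widehat V(\mu_0)\le\underline V(\mu_0)$.

*2 implies 1.* If $p$ is weakly feasible, Theorem 1 at the prior $\mu$ gives $\langle p,\mu\rangle\ge\underline V(\mu)=\widehat V(\mu)\ge V(\mu)$.

*1 implies 3.* Theorem 1 gives a price $r$ that is weakly feasible for $V_q$ and has cost at most $\widehat{V_q}(\mu_0)$. Then $q+r$ is weakly feasible for $V$, hence feasible for $V$. Since $r\ge0$, it follows that $r$ is feasible for $V_q$. By weak duality it is optimal.

*3 implies 1.* Let $p$ be weakly feasible with weight $g$. It suffices to check (F) at a belief $\mu$ with $\langle p,\mu\rangle<\infty$. Let $Y=\{p<\infty\}$, and let $q$ equal $p$ on $Y$ and zero elsewhere. Let $\mu'$ be the prior proportional to $\mu/(1+g)$.

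Under any $\tau\in\mathcal T(\mu')$, almost every posterior is concentrated on $Y$ and integrates $g$, so $V_q$ vanishes at it. Thus $\widehat{V_q}(\mu')=0$, and condition 3 gives a price $r$ that is feasible for $V_q$ and has $\langle r,\mu'\rangle=0$. Because $\mu\sim\mu'$, also $\langle r,\mu\rangle=0$. Hence $V_q(\mu)=0$, that is, $V(\mu)\le\langle q,\mu\rangle=\langle p,\mu\rangle$. ∎

### A.3 Proof of Theorem 3

The argument truncates a belief while preserving finitely many moments, in the spirit of Csiszár and Matúš (2001).

Let $p$ be weakly feasible with weight $g$, and put $Y_k=\{g\le k\}$. Fix $\mu$ and $\varepsilon\in(0,1)$. Take $m$ and $\delta\le\varepsilon$ from the definition of moment regularity. Let $\psi=(\psi_1,\dots,\psi_n)$ be a basis of the subspace of $L^1(\mu)$ spanned by $1$ and the components of $m$.

Consider the linear map $h\mapsto\langle h\psi,\mu\rangle\in\mathbb R^n$ on the space of bounded Borel functions that vanish outside some $Y_k$. It is onto. Otherwise a nonzero vector $a$ would be orthogonal to its range, so $a\cdot\psi$ would vanish almost surely on every $Y_k$, contradicting linear independence. Choose $h_1,\dots,h_n$ that are mapped to the unit vectors. They all vanish outside some $Y_j$.

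The vectors $r^k=\int_{\Omega\setminus Y_k}\psi\,d\mu$ tend to zero. Fix $k\ge j$ so large that $|\sum_ir_i^kh_i|\le\delta$, and set
$$\nu=\Big(\mathbf 1_{Y_k}+\sum_ir_i^kh_i\Big)\mu.$$
Then $0\le\nu\le(1+\delta)\mu$ and $\langle\psi,\nu\rangle=\langle\psi,\mu\rangle$. So $\nu$ is a probability measure with $\langle m,\nu\rangle=\langle m,\mu\rangle$, and $\langle g,\nu\rangle\le k$. Consequently,
$$V(\mu)-\varepsilon\le V(\nu)\le\langle p,\nu\rangle\le(1+\varepsilon)\langle p,\mu\rangle.$$
Letting $\varepsilon\downarrow0$ shows that $p$ is feasible. ∎

### A.4 Proof of Corollary 1

It suffices to check moment regularity. In case 1, $\nu\le(1+\delta)\mu$ implies $\|\nu-\mu\|\le\delta$, so no moments are needed. Case 2 is immediate. In the remaining cases, let $w$ denote the Sender's payoff.

In case 3, the obedient joint laws of actions and states form a Borel set. Each $\{V>c\}$ is a Borel image of a Borel subset of it, and so is analytic. Given $\mu$, take an obedient rule $\sigma(a\mid\omega)$ with payoff at least $V(\mu)-\varepsilon$. Let $m$ list the function $\sum_a\sigma(a\mid\omega)w(a,\omega)$ and the finitely many functions
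$$\sum_{a_{-i}}\sigma(a_i,a_{-i}\mid\omega)\big[u_i(a_i,a_{-i},\omega)-u_i(a_i',a_{-i},\omega)\big],$$
where $u_i$ is Receiver $i$'s payoff. At any belief with the same mean of $m$, the rule is obedient and gives the same payoff.

In case 4, the graph of the best-response correspondence is Borel, because it suffices to compare with a countable dense set of actions. Hence each $\{V>c\}$ is analytic. We may assume that $A$ has nonempty interior. Given $\mu$, take a best response $a^*$ with $\langle w(a^*,\cdot),\mu\rangle\ge V(\mu)-\varepsilon$.

For a convex normal integrand $\Phi$ whose expectation $f$ is proper and has a domain with nonempty interior,
$$\partial f(a)=\int\partial\Phi(a,\omega)\,d\mu+N_{\operatorname{dom}f}(a)\quad\text{for }a\in\operatorname{dom}f,$$
where the last term is the normal cone (Shapiro, Dentcheva, and Ruszczyński, 2009, Theorem 7.47). Apply this to $\Phi=-u$ on $A$ and $\Phi=\infty$ elsewhere. Since $0\in\partial f(a^*)$, there is a $\mu$-integrable Borel map $m'$ such that, for $\mu$-almost every $\omega$ and all $a\in A$,
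$$u(a,\omega)\le u(a^*,\omega)+m'(\omega)\cdot(a-a^*)\quad\text{and}\quad\langle m',\mu\rangle\cdot(a-a^*)\le0.$$
Thus $a^*$ is a best response at every $\nu\le2\mu$ with the same mean of $m'$. Take $m=(m',w(a^*,\cdot))$ and $\delta=1$. ∎

### A.5 Proof of Proposition 1

*Part 1.* If $\mu_0$ has finite support, then $\widehat V$ is finite and concave on the simplex over that support, and $\mu_0$ is relatively interior. A supporting affine function, extended by $\infty$ to all other states, is an optimal price.

Otherwise partition $\Omega$ into Borel sets $B_1,B_2,\dots$ of positive prior probability. Let $\mu_1=h\mu_0$, where $h=c(2-1/n)$ on $B_n$ and $c$ is the normalizing constant. Let $V=\mathbf 1_{\{\mu_1\}}$. A signal can induce $\mu_1$ with probability $\alpha$ exactly when $\alpha\mu_1\le\mu_0$, so $\widehat V(\mu_0)=1/(2c)$. A price with that cost has $\langle p,\mu_1\rangle<2c\langle p,\mu_0\rangle=1$, and so is not feasible.

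*Part 2.* Let $\Omega=\{1,2,\dots\}\cup\{\infty\}$ be the one-point compactification. Write $\nu_n=\nu(\{n\})$ and $a_n=2^{-n}$. Define
$$G(\nu)=\prod_{n\ge1}\nu_n^{a_n},\qquad H(\nu)=2\sum_{n\ge1}a_n\sqrt{\nu_n}.$$
The function $H$ is continuous. The partial products defining $G$ are continuous, concave, and decrease to $G$. Hence $G$ is upper semicontinuous, and Jensen's inequality gives $\widehat G=G$.

Take a prior $\mu$ with $\mu_n$ proportional to $\exp(-2^n)$. Then $G(\mu)=0$, so an optimal price for $G$ would vanish at every finite $n$. It would violate (F) at $\nu_n=2^{-n}$, where $G(\nu)=1/4$.

Now let $\mu$ be any prior, and define
$$p^H(n)=\tfrac12H(\mu)+a_n/\sqrt{\mu_n},\qquad p^H(\infty)=\tfrac12H(\mu),$$
with $a_n/0=\infty$. This price costs $H(\mu)$. It is feasible for $H$ because $2\sqrt y\le\sqrt x+y/\sqrt x$.

If $G(\mu)>0$, put $p^G(n)=a_nG(\mu)/\mu_n$ and $p^G(\infty)=0$. This price costs $G(\mu)$ and is feasible for $G$ by the arithmetic–geometric mean inequality. So $p^G+p^H$ is feasible for $G+H$.

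If $G(\mu)=0$, then $p^H$ is itself feasible for $G+H$, because $G(\nu)>0$ implies $\langle p^H,\nu\rangle=\infty$. This is clear if some $\mu_n=0$. Otherwise,
$$\sum_na_n\frac{\nu_n}{\sqrt{\mu_n}}\ge\sum_na_n\big(\log\nu_n-\tfrac12\log\mu_n\big)=\infty.$$
In both cases a feasible price costs $(G+H)(\mu)$, the payoff from no disclosure. By weak duality it is optimal, and $\widehat{G+H}=G+H$.

*Part 3.* The price $p^H$ shows that $\widehat H=H$. Let $\mu_n=15\cdot16^{-n}$, and let $p$ be optimal for $H$ at $\mu$. The function $\langle p,\cdot\rangle-H$ is minimized at $\mu$. Differentiating along $\delta_n-\delta_1$ gives
$$p(n)-p(1)=a_n/\sqrt{\mu_n}-a_1/\sqrt{\mu_1}\to\infty.\qquad∎$$

### A.6 Proof of Theorem 4

Let $V\le M$ and fix $\mu$. For bounded Borel $f\ge0$, let $\Psi(f)$ be the supremum of $\int V\,d\sigma$ over finite positive measures $\sigma$ on $\Delta(\Omega)$ with barycenter $\int\nu\,d\sigma(\nu)=f\mu$. If $\langle f,\mu\rangle>0$, write $\mu^f=f\mu/\langle f,\mu\rangle$, so that
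$$\Psi(f)=\langle f,\mu\rangle\,\widehat V(\mu^f).$$
The functional $\Psi$ is positively homogeneous and superadditive, and $0\le\Psi(f)\le M\langle f,\mu\rangle$. It is therefore concave and nondecreasing.

Let $\mathcal B$ be the set of prices with $\langle p,\mu\rangle\le2M$ and $\langle pf,\mu\rangle\ge\Psi(f)$ for all bounded Borel $f\ge0$.

*If.* Since $\Psi$ is concave and bounded near $1$ in $L^\infty(\mu)$, there is $\xi\in L^\infty(\mu)^*$ with
$$\Psi(f)\le\Psi(1)+\xi(f-1)\quad\text{for all }f\ge0.$$
Taking $f=0$ and $f=2$ gives $\xi(1)=\Psi(1)$. Hence $\xi(f)\ge\Psi(f)\ge0$.

Let $B_n\downarrow\emptyset$ and $h_n=1-\frac12\mathbf 1_{B_n}$. Condition (L), applied to $\mu^{h_n}$, gives
$$0\le\tfrac12\xi(\mathbf 1_{B_n})\le\Psi(1)-\Psi(h_n)\to0.$$
So $\xi$ is countably additive. Its density $p$ belongs to $\mathcal B$ and has cost $\widehat V(\mu)$.

Suppose that some $\tau\in\mathcal T(\mu)$ gave positive probability to the set $E$ where (F) fails. The restriction of $\tau$ to $E$ has barycenter $f\mu$ with $f\le1$. Then $\Psi(f)\ge\int_EV\,d\tau>\langle pf,\mu\rangle$, a contradiction. Thus $p$ is a certificate.

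*Only if.* Let $1/2\le h\le1$, and let $p$ be a certificate at $\mu^h$. Then $\langle ph,\mu\rangle=\Psi(h)$, so $\langle p,\mu\rangle\le2M$. If $\sigma$ has barycenter $f\mu$ with $f$ bounded, a small multiple of $\sigma$ can be completed by full disclosure to an element of $\mathcal T(\mu^h)$. So (F) holds $\sigma$-almost everywhere, and $p\in\mathcal B$. This proves that
$$\min_{p\in\mathcal B}\langle ph,\mu\rangle=\Psi(h)\quad\text{whenever }1/2\le h\le1. \tag{A.1}$$

Let $\mu_n=h_n\mu$ be as in (L), and put $c=\liminf_n\widehat V(\mu_n)$. Pass to a subsequence along which $\widehat V(\mu_n)\to c$ and $h_n\to1$ almost surely. Then $f_n=\min\{1,\inf_{j\ge n}h_j\}$ lies in $[1/2,1]$ and increases to $1$ almost surely. Monotonicity gives $\Psi(f_n)\le c$.

The inequality of Simons (1972) states the following. If $x_n$ are uniformly bounded real functions on a set $\mathcal B$, and every countable convex combination of them attains its infimum, then
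$$\inf_{\mathcal B}\liminf_nx_n\le\sup_{x\in\operatorname{conv}\{x_n\}}\inf_{\mathcal B}x.$$
By (A.1), this applies to $x_n(p)=\langle pf_n,\mu\rangle$. The left side is $\inf_{\mathcal B}\langle p,\mu\rangle=\Psi(1)=\widehat V(\mu)$. The right side is at most $c$, because every finite convex combination of the $f_n$ lies below one of them. ∎

### A.7 Proof of Theorem 5

An integrable random vector with values in a convex subset of a Euclidean space has its mean in that set. Applied to epigraphs, this gives Jensen's inequality for every function admissible in (D$_M$). Hence each such function has cost at least $\widehat V(\mu_0)$.

The objective is moment-regular. Take $m(\omega)=\omega$ if $\mu$ has a finite first moment; otherwise $V(\mu)=0$ and there is nothing to check. So there is an optimal price $p$. Define
$$\bar p(x)=\inf\Big\{\sum_{i=0}^N\alpha_ip(\omega_i):\ \omega_i\in X,\ \alpha_i\ge0,\ \sum_i\alpha_i=1,\ \sum_i\alpha_i\omega_i=x\Big\}.$$
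This is the convex hull of $p$ (Rockafellar, 1970, Corollary 17.1.5), the counterpart of DK's convex roof. Its strict sublevel sets are projections of Borel sets, so it is universally measurable. Feasibility of $p$ gives $v\le\bar p\le p$. Thus $\bar p$ solves (D$_M$), with value $\widehat V(\mu_0)$.

For the second part, let $v$ be $L$-Lipschitz within distance $\eta$ of $\partial X$. The convex set $\{\bar p<\infty\}$ has full prior probability, so its closure is $X$ and it contains the interior of $X$. The subgradients of $\bar p$ are therefore bounded by some $\lambda_0$ on the compact set $C=\{x\in X:\operatorname{dist}(x,\partial X)\ge\eta/2\}$.

Take $\lambda\ge\max\{\lambda_0,L,2\sup v/\eta\}$. Then $\bar p(y)+\lambda|x-y|\ge v(x)$ for all $x,y\in X$:

- If $x\in C$, the left side is at least $\bar p(x)$.
- If $x\notin C$ and $|x-y|\le\eta/2$, it is at least $v(y)+L|x-y|\ge v(x)$.
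- If $|x-y|>\eta/2$, it is at least $\sup v$.

So $\inf_{y\in X}\{\bar p(y)+\lambda|\cdot-y|\}$ lies between $v$ and $\bar p$. It is convex and $\lambda$-Lipschitz, and it solves (D$_M$). ∎

### A.8 Proof of Theorem 6

The function $v$ is bounded. For any bounded objective, every solution of (D$_M$) is finite on a dense convex subset of $X$, hence finite and continuous on $X$. Let $\bar p$ be a solution for $v$.

*Step 1: approximating the objective.* Put $d(x,y)=\varphi(|x-y|)$ for $x\ne y$ and $d(x,x)=0$. This is a pseudometric, since $\varphi$ is nondecreasing and subadditive. Define
$$\tilde v(x)=\inf_{y\in X}\{\bar p(y)+d(x,y)\}.$$
Then $v\le\tilde v\le\bar p$ and $|\tilde v(x)-\tilde v(y)|\le d(x,y)$. With $\varphi(0):=\varphi(0+)$, the function $\tilde v$ is the minimum of $\bar p$ and the uniformly continuous function $\inf_y\{\bar p(y)+\varphi(|\cdot-y|)\}$. So $\tilde v$ is continuous.

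For each $k$, cover $X$ by finitely many nonempty open convex sets $P_i\subset X$ of diameter at most $1/k$. Put $c_i=\inf_{P_i}\tilde v$ and $v_k(x)=\max\{c_i:x\in P_i\}$. Then $0\le v_k\le\tilde v$, and $v_k\to\tilde v$ pointwise.

Take a solution $p'$ of (D$_M$) for $v_k$. Its epigraph is disjoint from the open convex set $P_i\times(-\infty,c_i)$. A separating hyperplane cannot be vertical, because $p'$ is finite on $P_i$. So there is an affine $\ell_i$ with $\ell_i\le p'$ on $X$ and $\ell_i\ge c_i$ on $P_i$. Hence $p_k=\max_i\ell_i$ also solves (D$_M$) for $v_k$.

*Step 2: a bound on averages.* Fix $\lambda,\varepsilon\ge0$ such that $\varphi(s)\le\lambda s+\varepsilon$ for all $s>0$. Put $\varepsilon_k=\varepsilon+\lambda/k$ and
$$r(x)=\inf_{y\in X}\{p_k(y)+\lambda|x-y|\}.$$
The function $r$ is convex and $\lambda$-Lipschitz, and $r\le p_k$. For $x\in X$ and $y,z\in P_i$,
$$\tilde v(x)\le\tilde v(z)+\lambda|x-y|+\varepsilon_k.$$
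Take the infimum over $z$, use $c_i\le p_k(y)$, and then take the infimum over $y$. This gives $\tilde v\le r+\varepsilon_k$.

Let $\ell$ be one of the $\ell_i$ for which the convex set $C=\{x\in X:p_k(x)=\ell(x)\}$ has positive volume. For $\theta\in(0,1)$, replace every $\ell_i$ that equals $\ell$ by $(1-\theta)\ell+\theta(r+\varepsilon_k)$. The replacement is convex and is still at least $c_i$ on $P_i$. The resulting maximum $p^\theta$ is therefore admissible for $v_k$.

Distinct affine functions agree only on a null set. So, as $\theta\downarrow0$, the quotient $(p^\theta-p_k)/\theta$ converges boundedly and almost everywhere to $(r+\varepsilon_k-\ell)\mathbf 1_C$. Optimality of $p_k$ gives
$$\int_C(\ell-r)\,d\mu_0\le\varepsilon_k\,\mu_0(C). \tag{A.2}$$

*Step 3: a pointwise bound.* The function $h=\ell-r$ is concave and nonnegative on $C$. The classical cone comparison now applies. For $y\in C$ and $s\in(0,1)$, we have $h\ge sh(y)$ on $sy+(1-s)C$, a subset of $C$ with volume $(1-s)^N|C|$. Hence
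$$\frac1{|C|}\int_Ch\,dx\ge h(y)\int_0^1(1-s)^N\,ds=\frac{h(y)}{N+1}.$$
By (A.2) and the density bounds, the left side is at most $\kappa\varepsilon_k$. So $0\le p_k-r\le K\varepsilon_k$ on $C$.

The union of the sets $C$ of positive volume is dense in $X$, so this bound holds throughout $X$ by continuity. Therefore
$$|p_k(x)-p_k(y)|\le\lambda|x-y|+K\varepsilon_k. \tag{A.3}$$
The price $p_k$ does not depend on the pair $(\lambda,\varepsilon)$, so (A.3) holds for all such pairs at once.

*Step 4: the limit.* Since $v_k\le\bar p$, we have $\langle p_k,\mu_0\rangle\le\langle\bar p,\mu_0\rangle$. Together with $p_k\ge0$ and (A.3), this bounds the $p_k$ uniformly. A subsequence converges pointwise to a finite convex function $p$ (Rockafellar, 1970, Theorem 10.9). Then $p\ge\tilde v\ge v$ and $\langle p,\mu_0\rangle\le\langle\bar p,\mu_0\rangle$, so $p$ solves (D$_M$).

Given $t=|x-y|>0$, let $\lambda s+\varepsilon$ be a supporting line of $\varphi$ at $s=t/K$. Its coefficients are nonnegative. Passing to the limit in (A.3) gives
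$$|p(x)-p(y)|\le\lambda t+K\varepsilon=K\varphi(t/K).$$

*Step 5: sharpness.* Let $K=N+1$, and fix $t>0$ and $s>t/K$. Choose $T\in(t,Ks)$. Let $X$ be an open simplex with apex $Te_1$ whose base lies in $\{x_1=0\}$ and is centered at the origin. Let $\mu_0$ be uniform. Its mean $\bar x$ has $\bar x_1=T/K<s$.

The function $v(x)=\varphi(s)\min\{x_1/s,1\}$ has modulus $\varphi$. It is concave, so the value of persuasion is $v(\bar x)$. Any solution $p$ of (D$_M$) satisfies
$$v(\bar x)\le p(\bar x)\le\langle p,\mu_0\rangle=v(\bar x).$$
Equality in Jensen's inequality forces $p$ to be affine. It touches $v$ from above at $\bar x$, where $v$ is differentiable, so $p(x)=\varphi(s)x_1/s$. Two points at distance $t$ on the axis of $X$ have prices that differ by $t\varphi(s)/s$. This tends to $K\varphi(t/K)$ as $s\downarrow t/K$. ∎
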